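\documentclass[a4paper,aps,prd,10pt,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\F{{\cal F}}

\begin{document}
\title{Decay law of the echoes at the regular black-hole/wormhole transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Simpson--Visser spacetime changes from a regular black hole into a traversable wormhole at $a=2M$. Numerical integration has shown that beyond this point the ringdown is followed by echoes and by a mode of the wormhole. We prove the law that connects these stages, for scalar and electromagnetic test fields with any fixed multipole number $\ell$. As $a\to2M^+$, the signal approaches, in energy and over all times, an explicit train of echoes with period $16\pi M^2/\sqrt{a^2-4M^2}$. After $N\gg1$ crossings of the throat, the energy still to be radiated is given by one explicit scaling function, with a relative error that vanishes uniformly through the crossover to the final mode. For a Gaussian pulse this energy first decays as $N^{-1-3/\beta}$, where $\beta=2\ell+1+\sqrt{1+8\ell(\ell+1)}$. The fundamental mode takes over only at a time proportional to $(a-2M)^{-(\beta+1)/2}$. All prefactors are given analytically.
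\end{abstract}
\maketitle

\section{Introduction}

The observed ringdown of merger remnants \cite{LIGO} probes mainly the neighbourhood of the photon sphere. A wormhole can therefore ring like a black hole at first and reveal itself only later, through echoes \cite{DS,CFP}. To use such a signal one needs to know when the echoes come, how fast they weaken, and when they give way to the quasinormal modes of the wormhole itself.

The metric of Simpson and Visser \cite{SV} is a convenient setting for these questions, because a single parameter $a$ takes it from a black hole ($a<2M$) through a one-way wormhole ($a=2M$) to a traversable wormhole ($a>2M$). Churilova and Stuchl\'ik \cite{CS} integrated the wave equation for a set of values of $a$. Just beyond the transition they found black-hole-like ringing followed by echoes, and at larger $a$ a distinct wormhole mode. Their analytical formula concerns the eikonal regime with a single potential barrier. Echoes and spectra of other black bounces have since been computed numerically, for example in \cite{Ou,Gong,Ahmed}.

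Several elements of an analytical description are known. Echoes can be represented by a geometric series in the reflection amplitude of one barrier \cite{Mark,Bueno}, and the excitation of a long-lived mode is proportional to its damping rate \cite{Rosato}. A power-law decay of echo amplitudes was fitted to numerical signals in \cite{WA}. The closest works concern long $AdS_2$ throats. For a capped throat, Abedi \cite{Abedi} obtained the inverse-square-root growth of the delay and the equally spaced real frequencies, and checked both numerically. For the Maldacena--Milekhin--Popov wormhole, Freivogel, Fumagalli and Toma\v{s}evi\'c \cite{FFT} studied the low-frequency resonances and the time dependence of the transmission. Mondal and Sadhukhan \cite{MS} computed the transmission of one mouth of that wormhole and summed the reflections. To our knowledge, a decay law valid from the echoes through to the final mode, with a controlled error, has not been obtained for any of these geometries.

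Here we prove such a law for the Simpson--Visser wormhole. At one value of $a$ close to $2M$, the signal passes through four stages:
\begin{enumerate}
\item the ringing of the one-way wormhole;
\item separate echoes, one for each crossing of the throat;
\item a long power-law decay, carried by many quasinormal modes at once;
\item exponential decay in the fundamental mode.
\end{enumerate}
The main result, Theorem~\ref{thm:law}, describes the last two stages and the whole crossover between them. It cannot be obtained from the geometric series with the amplitudes of the one-way wormhole, which gives the wrong final decay rate for every $\ell\ge1$. Its proof needs the damping rates and residues of an unbounded number of modes, with uniform relative errors.

Section II introduces the wave equation and the frequency- and time-domain methods. Section III gives the quasinormal modes, and Sec.~IV the echoes and their decay. The Conclusions state the limits of the result and some open problems.

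\section{The methods}

\subsection{The wave equation}

We set $2M=1$. The metric is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+\rho^2d\Omega^2,\qquad \rho=\sqrt{r^2+a^2},\qquad f=1-\frac1\rho .
\end{equation}
A scalar ($s=0$) or electromagnetic ($s=1$) field with multipole number $\ell\ge s$ and time dependence $e^{-i\omega t}$ obeys \cite{CS}
\begin{equation}\label{wave}
\frac{d^2\Psi}{dr_*^2}+(\omega^2-V)\Psi=0,\qquad
V=f\left[\frac{\lambda}{\rho^2}+(1-s)\frac{r^2+a^2(\rho-1)}{\rho^5}\right],
\end{equation}
where $\lambda=\ell(\ell+1)$ and $dr_*=dr/f$. For $a>1$ we define
\begin{equation}\label{par}
\kappa=\tfrac12\sqrt{a^2-1},\qquad L=\frac{\pi}{\kappa},\qquad
h=\frac{1+\sqrt{1+8\lambda}}{2},\qquad \beta=2\ell+2h .
\end{equation}
Thus $h(h-1)=2\lambda$ and $h\ge1$. Throughout, $\ell$ and $s$ are fixed and $\kappa$ is small. Positive constants $C$ and $c$ do not depend on $\kappa$, and $X\asymp X'$ means $cX'\le X\le CX'$.

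The potential is even, so it is enough to consider $r\ge0$. The identity
\[
\frac1f=\frac{2}{r^2+4\kappa^2}+1+\frac1{\rho+1},
\]
with $r_*=0$ at the throat, gives
\begin{equation}\label{y}
y\equiv r_*-\frac L2=-\frac1\kappa\arctan\frac{2\kappa}{r}+r+\int_0^r\frac{dr}{\rho+1}.
\end{equation}
The potential barrier stays at finite $y$ as $\kappa\to0$, while the throat is at $y=-L/2$. At $\kappa=0$ the first term of (\ref{y}) is $-2/r$, and $y$ is a tortoise coordinate of the one-way wormhole. We write $V_\kappa(y)$ for the potential and $z=-y$ for the depth inside the throat.

\begin{lemma}\label{lem:V}
There are constants $Y$ and $C$ such that, for all small $\kappa\ge0$:

(a) $0<V_\kappa(y)\le C/(1+y^2)$ for $y\ge-L/2$, and $V_\kappa\to V_0$ locally uniformly as $\kappa\to0$.

(b) For $\re y>Y$, $V_\kappa$ is analytic, tends to $V_0$ as $\kappa\to0$, and obeys $|V_\kappa-\lambda/y^2|\le C|y|^{-5/2}$.

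(c) For $Y\le z\le L/2$,
\begin{equation}\label{U}
|V_\kappa-U|\le Cz^{-4},\qquad U(z)=\frac{h(h-1)\kappa^2}{\sin^2\kappa z}.
\end{equation}
\end{lemma}

\begin{proof}
For large complex $r$ with $|\arg r|<3\pi/4$ we have, uniformly in $\kappa$, $y=r+\ln r+O(1)$, $dy/dr=1+O(1/r)$ and $V=\lambda/r^2+O(r^{-3})$. Inversion gives $r=y+O(\ln|y|)$ and hence (b).

For (c), put $\zeta=\kappa^{-1}\arctan(2\kappa/r)$ and $X=\rho^2-1=r^2+4\kappa^2$. Then $X=4\kappa^2/\sin^2\kappa\zeta\le\pi^2/\zeta^2$, and (\ref{y}) gives $0\le\zeta-z\le2r\le2\pi/z$. Since $r^2\le X$, Eq.~(\ref{wave}) gives $V=\lambda X/2+O(X^2)=U(\zeta)+O(z^{-4})$. The bound $|U'(z)|\le Cz^{-3}$ completes (c).

On bounded intervals of $y$, the potential is positive and jointly continuous in $y$ and $\kappa\ge0$. With (b) and (c) this gives (a).
\end{proof}

\subsection{The frequency domain method}

Let $H(y,\omega)$ be the outgoing solution, $H\sim e^{i\omega y}$ as $y\to+\infty$. We continue it to complex $\omega$ by the usual Volterra equation \cite{Newton}, taken along a rotated path. For the potential $\lambda/y^2$ the outgoing solution is
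\[
H_{\rm f}=e^{i\omega y}\sum_{m=0}^{\ell}\frac{(\ell+m)!}{m!(\ell-m)!}\left(\frac{i}{2\omega y}\right)^m .
\]
Let $G(y,y')$ solve the same equation in $y$, with $G=0$ and $\partial_yG=-1$ at $y=y'$. For $\re y>Y$ and $\im y\ge0$,
\begin{equation}\label{Volterra}
H(y)=H_{\rm f}(y)+\int_{y+e^{i\pi/3}[0,\infty)}G(y,y')\left[V_\kappa(y')-\frac{\lambda}{y'^2}\right]H(y')\,dy'.
\end{equation}
If $|\arg\omega|<\pi/3$, both $|y'|$ and $\im(\omega y')$ increase along the path. With $w(y)=|e^{i\omega y}|(1+|\omega y|^{-1})^\ell$ we then have
\[
|H_{\rm f}|\le Cw(y),\qquad |G(y,y')|\le C|y'|\,w(y)/w(y').
\]
For $|\omega y'|\ge1$ the second bound follows by expressing $G$ through $H_{\rm f}(y,\pm\omega)$. For $|\omega y'|\le1$ one uses instead the solutions of order $y^{\ell+1}$ and $y^{-\ell}$. By Lemma~\ref{lem:V}(b), the iteration of (\ref{Volterra}) converges uniformly in $\kappa$ and $\omega$. So $H$ is analytic in $\omega$ in this sector, and $|H|\le Cw$.

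The even and odd quasinormal modes are the zeros of
\[
J_0(\omega)=\partial_yH(-L/2,\omega),\qquad J_1(\omega)=H(-L/2,\omega),
\]
respectively. Put $J_j^*(\omega)=\overline{J_j(\bar\omega)}$. Conservation of the Wronskian for real $\omega$ and analytic continuation give
\begin{equation}\label{flux}
J_1^*J_0-J_1J_0^*=2i\omega .
\end{equation}
We approximate $J_j$ with the help of two explicit solutions.

\emph{The static solution.} Let $\chi$ solve $\chi''=V_0\chi$ with $\chi\sim y^{-\ell}$ as $y\to+\infty$. Since $V_0>0$, it is positive, decreasing and strictly convex, hence unbounded as $y\to-\infty$. For $s=0$ the function $\Phi=\chi/\rho$ obeys
\[
(\rho-1)^2(\rho+1)\Phi_{\rho\rho}+(\rho-1)(2\rho+1)\Phi_\rho=\lambda\rho\,\Phi ,
\]
so that, with $\xi=(\rho-1)/2$,
\[
\chi=\rho\,(2\xi)^{-\ell-1}\,{}_2F_1\!\left(\ell+1-\tfrac h2,\ \ell+\tfrac{h+1}2;\ 2\ell+2;\ -1/\xi\right).
\]
For $s=1$ the variable $x=2/(\rho+1)$ gives
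\[
\chi_{xx}+\left[\frac2x+\frac{3}{2(x-1)}-\frac2{x-2}\right]\chi_x=\frac{\lambda(2-x)}{2x^2(1-x)^2}\,\chi ,
\]
so that $\chi=(x/2)^\ell(1-x)^{-h/2}K(x)$. Here $K$ is the local Heun function \cite{DLMF}
\[
K(x)={\rm Hl}\left(2,\ \ell(3\ell+4)-2(\ell+1)h;\ \ell-\tfrac h2,\ \ell+\tfrac{1-h}2,\ 2\ell+2,\ \tfrac32-h;\ x\right).
\]
In both cases $\rho=1$ is a regular singular point with exponents $-h/2$ and $(h-1)/2$, and $\xi\sim1-x\sim z^{-2}$. As $\chi$ is positive and unbounded,
\begin{equation}\label{chi}
\chi\sim bz^h,\qquad \partial_z\chi\sim bhz^{h-1}\qquad(z\to\infty),\qquad b>0 .
\end{equation}
The hypergeometric connection formula and the duplication formula give the scalar value of $b$, and the electromagnetic one is read off directly:
\begin{equation}\label{b}
b_{s=0}=\frac{2^{\ell+h-1}(2\ell+1)!\,\Gamma(h-\frac12)}{\sqrt\pi\,\Gamma(2\ell+h+1)},\qquad
b_{s=1}=2^{-\ell}K(1).
\end{equation}
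With $(-1)!!=1$ we define
\begin{equation}\label{g}
B=i^\ell(2\ell-1)!!\,b,\qquad g=\frac{4\pi}{4^h\,\Gamma(h+\frac12)^2|B|^2}.
\end{equation}

\emph{The throat solution.} Put $\mu=\omega/\kappa$. The solution of $P_{zz}=(U-\omega^2)P$ with $P\sim z^h$ as $z\to0$ is
\[
P=\left(\frac{\sin\kappa z}{\kappa}\right)^h{}_2F_1\!\left(\tfrac{h+\mu}2,\tfrac{h-\mu}2;h+\tfrac12;\sin^2\kappa z\right).
\]
Its data at the throat, $Q_0=-P_z(L/2)$ and $Q_1=P(L/2)$, are
\begin{equation}\label{Q}
Q_j=\frac{(-2\kappa)^{1-j}\kappa^{-h}\sqrt\pi\,\Gamma(h+\frac12)}{\Gamma\!\left(\frac{h+j-\mu}2\right)\Gamma\!\left(\frac{h+j+\mu}2\right)} .
\end{equation}
We work in the region
\[
D=\{\omega\ne0:\ |\arg\omega|\le\pi/4,\ |\im\omega|\le\kappa\}
\]
and write $\varepsilon=|\omega|+\kappa$. In $D$ the zeros of $Q_j$ are simple and lie at $\mu\in\Lambda_j=\{h+j,\,h+j+2,\dots\}$. Moreover,
\begin{equation}\label{Qsize}
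|Q_j|\asymp\varepsilon^{1-j-h}\,{\rm dist}(\mu,\Lambda_j).
\end{equation}
For bounded $\mu$ this follows by compactness, and for large $\mu$ from the reflection and Stirling formulas.

\begin{lemma}\label{lem:J}
As $\varepsilon\to0$, uniformly for $\omega\in D$,
\begin{equation}\label{JQ}
\omega^\ell J_j=B\left[Q_j+o(\varepsilon^{1-j-h})\right],\qquad j=0,1.
\end{equation}
\end{lemma}

\begin{proof}
As $\omega\to0$, $\omega^\ell H_{\rm f}\to i^\ell(2\ell-1)!!\,y^{-\ell}$. Dominated convergence in the iteration of (\ref{Volterra}) shows that $\omega^\ell H/B\to\chi/b$ as $\varepsilon\to0$, locally uniformly for real $y>Y$. By continuous dependence for Eq.~(\ref{wave}), the convergence holds at every fixed real $y$, and also for the derivative.

To carry this limit to the throat, we use the weighted norm
\[
\|\Psi\|_z=\sigma^{-h}\left(|\Psi|+\sigma|\Psi_z|\right),\qquad\sigma=\frac{z}{1+\varepsilon z}.
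\]
We claim that every solution of $\Psi_{zz}=(U-\omega^2)\Psi$ satisfies
\begin{equation}\label{prop}
\|\Psi\|_z\le C\|\Psi\|_{z'},\qquad 0<z'\le z\le L/2 .
\end{equation}
By variation of constants and Gronwall's inequality, an estimate of this form survives a change $q$ of the potential when $\int\sigma|q|\,dz$ is bounded. There are two ranges.
\begin{itemize}
\item For $z\le1/\varepsilon$ we have $\sigma\asymp z$, and (\ref{prop}) holds for all combinations of $z^h$ and $z^{1-h}$. The remaining term is $q=U-h(h-1)/z^2-\omega^2=O(\varepsilon^2)$, so the integral is bounded.
\item For $z\ge1/\varepsilon$ we have $\sigma\asymp1/\varepsilon$. Since $|\im\omega|L\le\pi$, on intervals of length at most $L$ we have $|\cos\omega z|\le C$ and $|\omega^{-1}\sin\omega z|\le C/\varepsilon$. So (\ref{prop}) holds for free waves. The remaining term is $q=U\le C/z^2$, and the integral is again bounded.
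\end{itemize}
This proves the claim. Letting $z'\to0$ gives $\|P\|_z\le C$.

The difference $\Delta=\omega^\ell H/B-P$ obeys
\[
\Delta_{zz}=(U-\omega^2)\Delta+(V_\kappa-U)(\Delta+P).
\]
Fix $z_0\ge Y$. Equations (\ref{U}) and (\ref{prop}) and Gronwall's inequality give
\[
\|\Delta\|_{L/2}\le C\left(\|\Delta\|_{z_0}+z_0^{-2}\right),
\]
with $C$ independent of $z_0$. As $\varepsilon\to0$, $\Delta$ and $\Delta_z$ at $z_0$ tend to the values of $\chi/b-z^h$ and its derivative. By (\ref{chi}), the limit of the right-hand side is arbitrarily small for large $z_0$. Hence $\|\Delta\|_{L/2}\to0$. Since $\sigma(L/2)\asymp1/\varepsilon$, this is (\ref{JQ}).
\end{proof}

\subsection{The time domain method}

We send in a fixed real pulse $\Psi_{\rm in}(t+y)$ from $r=+\infty$. Let $\phi=\Psi_{\rm in}'$, so that $\phi^2$ is the incoming energy flux, and let $\hat\phi(\omega)=\int\phi(v)e^{i\omega v}dv$. We assume that $e^{|v|/v_0}\phi\in L^2$ for some $v_0>0$, and that
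\begin{equation}\label{pulse}
\hat\phi(\omega)=A\,\omega^p+O(\omega^{p+1}),\qquad A\ne0,\quad p\ge1 .
\end{equation}
Every nonzero smooth pulse of compact support has these properties for some $p$. A Gaussian pulse has them with $p=1$.

Let $\psi_\pm(u)$ be the time derivatives of the outgoing radiation at $r=\pm\infty$, where $u=t-|r_*|+L/2$ is the retarded time. The solution of parity $j$ is $H^*+S_jH$, and therefore
\begin{equation}\label{S}
\psi_\pm=\tfrac12(\psi_0\pm\psi_1),\qquad\hat\psi_j=S_j\hat\phi,\qquad S_j=-J_j^*/J_j .
\end{equation}
For real $\omega>0$ we have $|S_j|=1$, and negative frequencies follow by complex conjugation. The energy that has still to be radiated at time $u$ is
\begin{equation}
E(u)=E_+(u)+E_-(u),\qquad E_\pm(u)=\int_u^\infty\psi_\pm^2\,du' .
\end{equation}

\section{Quasinormal modes}

The real parts of the low frequencies are those of a global $AdS_2$ throat, as in \cite{Abedi}. For the decay law we need the damping rates and residues, uniformly in the overtone number $n$. Define
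\begin{equation}\label{dn}
d_n=(n+h)^{2\ell+1}\,\frac{\Gamma(n+2h)}{n!},\qquad n=0,1,2,\dots
\end{equation}
This sequence is strictly increasing, and $d_n\sim n^\beta$.

\begin{theorem}\label{thm:qnm}
(a) For sufficiently small $\varepsilon$, the quasinormal frequencies in $D$ are simple and form one sequence $\omega_n=\Omega_n-i\gamma_n$, where $\omega_n$ has parity $j\equiv n$ {\rm(mod 2)}. They satisfy
\begin{equation}\label{qnm}
\Omega_n=\kappa\,[\,n+h+o(1)],\qquad
\gamma_n=\frac{g}{2\pi}\,\kappa^{\beta+1}d_n\,[1+o(1)],\qquad
\operatorname*{Res}_{\omega_n}S_j=2i(-1)^\ell\gamma_n\,[1+o(1)],
\end{equation}
where $o(1)\to0$ uniformly as $\kappa(n+1)\to0$.

(b) For every $\omega_*>0$ there are $c,C>0$ such that, for small $\kappa$, the strip $\re\omega\ge\omega_*$, $|\im\omega|\le c\kappa$ contains no quasinormal frequency, and $|S_j|\le C$ there.
\end{theorem}

\begin{proof}
(a) By (\ref{Qsize}) and (\ref{JQ}), a zero of $J_j$ has ${\rm dist}(\mu,\Lambda_j)=o(1)$. The discs $|\mu-n-h|\le1/2$ lie in $D$. By Rouch\'e's theorem, each disc with $n\equiv j$ contains exactly one zero of $J_j$. Thus $\omega_n=\omega_n^0+o(\kappa)$, where $\omega_n^0=\kappa(n+h)$.

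The damping rate is much smaller than this error, so we extract it from (\ref{flux}). Cauchy's estimate allows (\ref{JQ}) to be differentiated inside the disc. Within a distance $o(\kappa)$ of $\omega_n^0$ we get
\[
J_j'=B(\omega_n^0)^{-\ell}Q_j'(\omega_n^0)[1+o(1)],\qquad
J_{1-j}=B(\omega_n^0)^{-\ell}Q_{1-j}(\omega_n^0)[1+o(1)],
\]
where the prime is $d/d\omega$. The same holds for the starred functions, with $\bar B$ in place of $B$. Since $J_j^*$ vanishes at $\bar\omega_n$, integration from $\bar\omega_n$ to $\omega_n$ gives
\[
J_j^*(\omega_n)=-2i\gamma_n\bar B(\omega_n^0)^{-\ell}Q_j'(\omega_n^0)[1+o(1)].
\]
The residue is $-J_j^*(\omega_n)/J_j'(\omega_n)$ and $\bar B/B=(-1)^\ell$, which proves the third formula.

Now evaluate (\ref{flux}) at $\omega_n$, where $J_j=0$. For either parity,
\[
\gamma_n|B|^2\,(Q_1Q_0'-Q_1'Q_0)\big|_{\omega_n^0}=(\omega_n^0)^{2\ell+1}[1+o(1)].
\]
The equation for $P$ implies $\partial_z(P_z\partial_\omega P-P\partial_\omega P_z)=2\omega P^2$. Hence $Q_1Q_0'-Q_1'Q_0=2\omega\int_0^{L/2}P^2dz$. At $\omega=\omega_n^0$,
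\[
P=\left(\frac{\sin\kappa z}{\kappa}\right)^h\frac{C_n^{(h)}(\cos\kappa z)}{C_n^{(h)}(1)},
\]
where $C_n^{(h)}$ is a Gegenbauer polynomial. Its normalization integral \cite{DLMF} gives
\[
2\int_0^{L/2}P^2dz=\frac{2^{2h-1}\Gamma(h+\frac12)^2\,n!}{\kappa^{2h+1}(n+h)\Gamma(n+2h)} .
\]
With (\ref{g}) and (\ref{dn}) this is the formula for $\gamma_n$.

(b) Let $\re\omega\ge\omega_*/2$ and $|\im\omega|\le\kappa$. On a fixed real interval beyond $Y$ we have $|H|\le Cw\le C$, and then $|\partial_yH|\le C|\omega|$ by (\ref{wave}). Since $\int V_\kappa\,dy\le C$ and $|\im\omega|L\le\pi$, Gronwall's inequality carries these bounds to the throat:
\[
|J_1|+|J_0/\omega|\le C .
\]
For real $\omega$, Eq.~(\ref{flux}) gives $|J_1|\,|J_0/\omega|\ge1$, so each factor is at least $1/C$. By Cauchy's estimate, the derivatives of $J_1$ and $J_0/\omega$ are $O(1/\kappa)$ for $\re\omega\ge\omega_*$ and $|\im\omega|\le\kappa/2$. The lower bounds therefore persist in a strip $|\im\omega|\le c\kappa$.
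\end{proof}

\section{Echoes}

\subsection{The first echoes}

For the one-way wormhole and real $\omega>0$, write $H\sim\alpha e^{i\omega y}+\tilde\alpha e^{-i\omega y}$ as $y\to-\infty$. Then $|\alpha|^2-|\tilde\alpha|^2=1$. The transmission probability and the reflection amplitudes from inside and from outside are
\[
T=|\alpha|^{-2},\qquad R=\tilde\alpha/\alpha,\qquad R_{\rm out}=-\overline{\tilde\alpha}/\alpha .
\]
Define real pulses $e_k$, independent of $\kappa$, by
\[
\hat e_0=R_{\rm out}\,\hat\phi,\qquad\hat e_k=\alpha^{-2}R^{k-1}\hat\phi\quad(k\ge1).
\]
The pulse $e_0$ is the full response of the one-way wormhole. The next theorem justifies the echo series of \cite{Mark,Bueno} for this geometry.

\begin{theorem}\label{thm:train}
As $\kappa\to0$,
\[
\psi_+(u)-\sum_{k\ {\rm even}}e_k(u-kL)\to0,\qquad
\psi_-(u)-\sum_{k\ {\rm odd}}e_k(u-kL)\to0
\]
in $L^2(\mathbb R)$. The series converge in $L^2(\mathbb R)$ uniformly in $\kappa$. For every fixed noninteger $N>0$,
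\begin{equation}\label{stair}
E(NL)\to\frac1\pi\int_0^\infty T(1-T)^{\lfloor N\rfloor}|\hat\phi|^2\,d\omega .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\omega>0$ and define $\alpha_\kappa$, $\tilde\alpha_\kappa$ by
\[
J_1=\alpha_\kappa e^{-i\omega L/2}+\tilde\alpha_\kappa e^{i\omega L/2},\qquad
\frac{J_0}{i\omega}=\alpha_\kappa e^{-i\omega L/2}-\tilde\alpha_\kappa e^{i\omega L/2}.
\]
These are the scattering coefficients of the potential equal to $V_\kappa$ for $y>-L/2$ and to zero elsewhere. By Lemma~\ref{lem:V}(a), this potential tends to $V_0$ in $L^1$. The Volterra equation for the coefficients then gives $\alpha_\kappa\to\alpha$ and $\tilde\alpha_\kappa\to\tilde\alpha$. Substitution in (\ref{S}) yields
\[
S_j=R_{\rm out}+\frac{(-1)^j\alpha^{-2}e^{i\omega L}}{1-(-1)^jR\,e^{i\omega L}}+o(1).
\]
Both $S_j$ and the explicit expression have modulus one. By dominated convergence, the error multiplied by $\hat\phi$ tends to zero in $L^2$.

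Expand the fraction in a geometric series. The remainder after $m$ terms is at most $T|R|^m/(1-|R|)\le2|R|^m$. As $|R|<1$, the series converges in $L^2$ uniformly in $L$ after multiplication by $\hat\phi$. This proves the statements about $\psi_\pm$.

Any finite number of the shifted pulses become orthogonal as $L\to\infty$, and only those with $k>N$ contribute to $E(NL)$. Summing $|\hat e_k|^2=T^2(1-T)^{k-1}|\hat\phi|^2$ over these $k$ gives (\ref{stair}).
\end{proof}

An observer on the side of the source receives the even echoes. With $M$ restored, their period is $2L=16\pi M^2/\sqrt{a^2-4M^2}$.

We can also identify the constant $g$. As $\kappa\to0$ at fixed $\omega$, Eq.~(\ref{Q}) gives $|Q_1+Q_0/(i\omega)|\to\pi^{-1/2}\Gamma(h+\frac12)(2/\omega)^h$, while $|J_1+J_0/(i\omega)|\to2|\alpha|$. Lemma~\ref{lem:J} then gives
\begin{equation}\label{T}
T=g\,\omega^\beta\,[1+o(1)],\qquad\omega\to0 .
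\end{equation}
The echo series would suggest the energy decay rate $2\gamma_n=T(\Omega_n)/L$. The true rate (\ref{qnm}) differs from it by the factor
\[
\frac{\Gamma(n+2h)}{n!\,(n+h)^{2h-1}} .
\]
For $n=0$ this is less than one whenever $\ell\ge1$, and for $\ell=2$ it equals $315/1024$. Theorem~\ref{thm:train} controls only the absolute error, and it does not determine the late signal.

\subsection{The decay law}

Introduce the number of crossings $N$, a scaled time $\tau$, an exponent $\nu$ and a scaling function $\F$:
\begin{equation}\label{F}
N=\frac uL,\qquad\tau=g\kappa^\beta N,\qquad\nu=\frac{2p+1}{\beta},\qquad
\F(\tau)=\sum_{n=0}^\infty d_n(n+h)^{2p}e^{-d_n\tau}.
\end{equation}

\begin{theorem}\label{thm:law}
Let the incoming pulse satisfy the assumptions of Sec.~II\,C.

(a) Fix any $\tau_0>0$. As $\kappa\to0$ and $N\to\infty$, uniformly under the sole condition $\tau\le\tau_0$,
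\begin{equation}\label{law}
E(u)=\frac{g|A|^2}{\pi}\,\kappa^{\beta+2p+1}\,\F(\tau)\,[1+o(1)] .
\end{equation}

(b) If in addition $\tau\to0$, then
\begin{equation}\label{power}
E(u)=\frac{|A|^2\,\Gamma(1+\nu)}{\pi\beta\,g^{\nu}}\;N^{-1-\nu}\,[1+o(1)] .
\end{equation}

(c) Fix $\theta<2p\beta$. If $\kappa\to0$ and $\tau\to\infty$ with $2\gamma_0u\le\theta\ln(1/\kappa)$, then
\begin{equation}\label{single}
E(u)=2\gamma_0|\hat\phi(\omega_0)|^2e^{-2\gamma_0u}\,[1+o(1)],
\end{equation}
where $\omega_0=\Omega_0-i\gamma_0$ is the exact fundamental frequency. After time $u$, the signal minus this mode has energy $o(E(u))$.

In each case $E_\pm(u)=\frac12E(u)[1+o(1)]$.
\end{theorem}

\begin{proof}
Fix a small $\eta>0$. Choose $\omega_*$ so small that the following hold for small $\kappa$: Theorem~\ref{thm:qnm}(a) applies for $\re\omega\le\omega_*$, with errors at most $\eta$; the relative error in (\ref{pulse}) is at most $\eta$ there; and $\gamma_n\le\eta\kappa$ for these modes. The last condition can be met because $\gamma_n\le C\kappa\omega_*^\beta$. Let $n_*$ be the largest integer for which $\omega_c=\kappa(n_*+h+\frac12)\le\omega_*$. The constants in $O(\eta)$ below are independent of $\eta$, while the other constants may depend on it.

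\emph{Step 1: expansion in modes.} For $u>0$ we start from
\[
\psi_j(u)=\frac1\pi\re\int_0^\infty S_j\,\hat\phi\,e^{-i\omega u}d\omega
\]
and deform the path into the polygonal line
\[
0\ \to\ \tfrac{\kappa}{2}(1-i)\ \to\ \omega_c-\tfrac{i\kappa}2\ \to\ \omega_c-ic\kappa\ \to\ \infty-ic\kappa ,
\]
with $c<1/2$ taken from Theorem~\ref{thm:qnm}(b) for the frequency $\omega_*/2$. On the first three segments, and near the origin, ${\rm dist}(\mu,\Lambda_j)\ge1/2$. Hence $|S_j|\le C$ there, by (\ref{Qsize}) and (\ref{JQ}). On the last segment $|S_j|\le C$ by Theorem~\ref{thm:qnm}(b). The function $\hat\phi$ is analytic and bounded in a fixed strip, tends to zero at infinity, and is uniformly square integrable on horizontal lines. So the deformation is valid in $L^2(0,\infty)$, and it crosses exactly the poles with $n\le n_*$. It gives
\begin{equation}\label{expansion}
\psi_\pm(u)=\re\sum_{n\le n_*}(\pm1)^n{\cal A}_ne^{-i\omega_nu}+{\cal R}_\pm(u),\qquad
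{\cal A}_n=2(-1)^\ell\gamma_n\hat\phi(\omega_n)[1+O(\eta)],
\end{equation}
where ${\cal R}_\pm$ is the integral over the polygonal line.

On the first segment $|\hat\phi|\le C|\omega|^p$, so its contribution is at most $Cu^{-p-1}$. The vertical segment contributes at most $C\kappa e^{-c\kappa u}$. By Plancherel's theorem, the horizontal segments contribute at most $Ce^{-c\kappa u}$ in the norm of $L^2(u,\infty)$. Altogether,
\begin{equation}\label{rem}
\int_u^\infty{\cal R}_\pm^2\,du'\le C\left(u^{-2p-1}+e^{-2\pi cN}\right).
\end{equation}

\emph{Step 2: the modes are almost orthogonal.} Write the real part in (\ref{expansion}) as a sum over the frequencies $\pm\Omega_n-i\gamma_n$. Label these by one index $k$, and let $Z_k$ be the values of the terms at time $u$. The energy of the sum after time $u$ is
\[
\sum_{k,m}\frac{Z_k\bar Z_m}{\gamma_k+\gamma_m+i(\Omega_k-\Omega_m)} .
\]
The $\Omega_k$ are at least $\kappa/2$ apart. For $k\ne m$ the kernel equals $-i/(\Omega_k-\Omega_m)$ up to an error of at most $2\kappa/(\Omega_k-\Omega_m)^2$. The errors add up to at most $C\kappa^{-1}\sum|Z_k|^2$. For the main part we use the inequality of Montgomery and Vaughan \cite{MV}: if real numbers $\Omega_k$ are at least $\delta$ apart, then
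\[
\Big|\sum_{k\ne m}\frac{Z_k\bar Z_m}{\Omega_k-\Omega_m}\Big|\le\frac\pi\delta\sum_k|Z_k|^2 .
\]
Thus the off-diagonal sum is at most $C\kappa^{-1}\sum|Z_k|^2$, with an absolute constant. The diagonal sum is $\sum|Z_k|^2/2\gamma_k\ge(2\eta\kappa)^{-1}\sum|Z_k|^2$. The ratio of the two is $O(\eta)$. With (\ref{expansion}), (\ref{rem}) and the triangle inequality we obtain
\begin{equation}\label{master}
\sqrt{2E_\pm(u)}=[1+O(\eta)]\sqrt{\Sigma(u)}+O\!\left(u^{-p-1/2}+e^{-\pi cN}\right),\qquad
\Sigma(u)=\sum_{n\le n_*}2\gamma_n|\hat\phi(\omega_n)|^2e^{-2\gamma_nu}.
\end{equation}

\emph{Step 3: proof of (a) and (b).} Since $d_n\sim n^\beta$, the series (\ref{F}) becomes a Riemann sum as $\tau\to0$:
\begin{equation}\label{Fsmall}
\tau^{1+\nu}\F(\tau)\to\int_0^\infty x^{\beta+2p}e^{-x^\beta}dx=\frac{\Gamma(1+\nu)}{\beta}.
\end{equation}
So $\tau^{1+\nu}\F(\tau)$ is continuous and positive on $[0,2\tau_0]$. This has two consequences for $\tau\le\tau_0$. The right-hand side of (\ref{law}) is $\asymp N^{-1-\nu}$. Also, $\F((1+O(\eta))\tau)/\F(\tau)\to1$ uniformly as $\eta\to0$.

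By (\ref{pulse}) and (\ref{qnm}), the $n$th term of $\Sigma$ is
\[
[1+O(\eta)]\,\frac{g|A|^2}{\pi}\,\kappa^{\beta+2p+1}d_n(n+h)^{2p}\,e^{-d_n\tau[1+O(\eta)]}.
\]
For $n>n_*$ we have $d_n\tau\asymp(\kappa n)^\beta N$ and $\kappa n\ge\omega_*/2$. Extending the sum to these $n$ therefore changes it by at most $Ce^{-c'N}$ for $N\ge1$, with some $c'>0$ independent of $\kappa$.

Finally, $u\ge N$, and $\nu\le p+\frac12<2p$ because $\beta\ge2$ and $p\ge1$. Hence $u^{-2p-1}=o(N^{-1-\nu})$. All additive errors are thus negligible as $N\to\infty$, uniformly in $\kappa$. Since $\eta$ is arbitrary, (a) follows. Inserting (\ref{Fsmall}) gives (b).

\emph{Step 4: proof of (c).} The $d_n$ are strictly increasing. So for small $\eta$ there is $c'>0$ with $2(\gamma_n-\gamma_0)u\ge c'd_n\tau$ for $1\le n\le n_*$. The ratio of all these terms of $\Sigma$ to the term $n=0$ is at most
\[
C\sum_{n\ge1}d_n(n+h)^{2p}e^{-c'd_n\tau},
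\]
which tends to zero as $\tau\to\infty$. The term $n=0$ is at least $c\kappa^{\beta+2p+1+\theta}$. Since $u\ge c\kappa^{-\beta-1}$, the remainder (\ref{rem}) is at most
\[
C\kappa^{(\beta+1)(2p+1)}=C\kappa^{\beta+2p+1+2p\beta},
\]
which is negligible for $\theta<2p\beta$. Equation (\ref{master}) now gives (\ref{single}). Step 2, applied to the modes $n\ge1$ alone, gives the statement about the signal. The equal division between the two ends is contained in (\ref{master}).
\end{proof}

The proof also shows that the share of $E(u)$ carried by the fundamental mode tends to
\[
\frac{d_0h^{2p}e^{-d_0\tau}}{\F(\tau)} .
\]
This function increases from $0$ at $\tau=0$ to $1$ at $\tau=\infty$. The wormhole mode therefore emerges on the time scale
\begin{equation}\label{ustar}
u_*=\frac{\pi}{g(d_1-d_0)\,\kappa^{\beta+1}}\ \propto\ (a-2M)^{-(\beta+1)/2},
\end{equation}
and not on any shorter one. The exponents for a Gaussian pulse are listed in Table~\ref{tab}. They are the same for both fields, which differ only through $g$.

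\begin{table}[h]
\caption{Exponents of the decay law for $p=1$. The row $\ell=0$ applies to the scalar field only.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\ell$&$h$&$\beta$&$1+\nu$ in Eq.~(\ref{power})&$(\beta+1)/2$ in Eq.~(\ref{ustar})\\
\hline
0&1&2&$5/2$&$3/2$\\
1&$(1+\sqrt{17})/2$&$3+\sqrt{17}$&$(3\sqrt{17}-1)/8$&$(4+\sqrt{17})/2$\\
2&4&12&$5/4$&$13/2$\\
3&$(1+\sqrt{97})/2$&$7+\sqrt{97}$&$(9+\sqrt{97})/16$&$(8+\sqrt{97})/2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

As an illustration, the scalar monopole has $b=1$ and $g=4$. Equation (\ref{T}) then gives the absorption cross section $\pi T/\omega^2\to4\pi$, which is the horizon area, as expected. For $p=1$ the law becomes
\[
E(u)\simeq\frac{4|A|^2\kappa^5}{\pi}\sum_{m=1}^\infty m^4e^{-4m^2\kappa^3u/\pi},
\]
and for $1\ll N\ll\kappa^{-2}$ it reduces to $3|A|^2N^{-5/2}/(64\sqrt\pi)$. The same power law follows from (\ref{stair}) and (\ref{T}) at large $N$. For the scalar quadrupole, $b=5/28$ and $g=64/50625$.

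The steep dependence in (\ref{ustar}) agrees qualitatively with \cite{CS}. There the electromagnetic dipole shows only echoes at $a=1.01$ and $1.05$, but a clear late mode already at $a=1.1$. Our formulas are asymptotic and require $\kappa h\ll1$, so they should not be used quantitatively at the last of these values.

\section{Conclusions}

For the Simpson--Visser wormhole near the transition, we have determined the signal from the prompt ringing to the emergence of the fundamental mode:
\begin{itemize}
\item the prompt signal tends to that of the one-way wormhole, and the echoes follow with period $16\pi M^2/\sqrt{a^2-4M^2}$;
\item for $1\ll N\ll\kappa^{-\beta}$, the remaining energy obeys the power law (\ref{power}), whose exponent and coefficient, in terms of $N$, do not depend on $a$;
\item the function $\F$ gives the whole crossover to the fundamental mode, which dominates only beyond the time (\ref{ustar}).
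\end{itemize}
The proofs use the metric only through Lemma~\ref{lem:V} and Eq.~(\ref{chi}). They apply to any other symmetric black bounce with these properties, with its own values of $h\ge1$ and $b$.

The results concern test fields of fixed $\ell$ on a static background. They do not address the stability of that background, which fails for some matter sources \cite{BIK}. We have not obtained numerical bounds on the $o(1)$ terms. Nor have we described the tail beyond the range of Theorem~\ref{thm:law}(c). Open problems include estimates uniform in $\ell$, which would give the decay of the full field, and massive fields, whose role near the transition was raised in \cite{CS}.

\begin{thebibliography}{99}
\bibitem{LIGO} B.~P.~Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 061102 (2016).
\bibitem{DS} T.~Damour and S.~N.~Solodukhin, Phys. Rev. D \textbf{76}, 024016 (2007).
\bibitem{CFP} V.~Cardoso, E.~Franzin and P.~Pani, Phys. Rev. Lett. \textbf{116}, 171101 (2016).
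\bibitem{SV} A.~Simpson and M.~Visser, JCAP \textbf{02}, 042 (2019), arXiv:1812.07114.
\bibitem{CS} M.~S.~Churilova and Z.~Stuchl\'ik, Class. Quantum Grav. \textbf{37}, 075014 (2020), arXiv:1911.11823.
\bibitem{Ou} M.-Y.~Ou, M.-Y.~Lai and H.~Huang, \emph{Echoes from asymmetric wormholes and black bounce}, arXiv:2111.13890.
\bibitem{Gong} H.~Gong, G.~Fu, S.~Li, J.-P.~Wu, Q.~Tan and Q.~Pan, \emph{Echoes and quasinormal modes for static loop quantum black bounces}, arXiv:2607.25738.
\bibitem{Ahmed} F.~Ahmed, A.~Al-Badawi and \.I.~Sakall{\i}, \emph{Simpson-Visser regularization of the quantum Oppenheimer-Snyder-Datt black hole}, arXiv:2610.02266.
\bibitem{Mark} Z.~Mark, A.~Zimmerman, S.~M.~Du and Y.~Chen, Phys. Rev. D \textbf{96}, 084002 (2017), arXiv:1706.06155.
\bibitem{Bueno} P.~Bueno, P.~A.~Cano, F.~Goelen, T.~Hertog and B.~Vercnocke, Phys. Rev. D \textbf{97}, 024040 (2018).
\bibitem{Rosato} R.~F.~Rosato \emph{et al.}, \emph{Excitation factors for horizonless compact objects: long-lived modes, echoes, and greybody factors}, arXiv:2511.08692.
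\bibitem{WA} Q.~Wang and N.~Afshordi, Phys. Rev. D \textbf{97}, 124044 (2018).
\bibitem{Abedi} J.~Abedi, \emph{Gravitational-wave echoes and greybody cutoff from logarithmic throats at a marginal-trapping threshold}, arXiv:2610.40631.
\bibitem{FFT} B.~Freivogel, A.~Fumagalli and M.~Toma\v{s}evi\'c, \emph{How traversable is a traversable wormhole?}, arXiv:2606.12528.
\bibitem{MS} R.~Mondal and A.~Sadhukhan, \emph{Collapse threshold of a four-dimensional traversable wormhole and its consequences for echoes}, arXiv:2511.22671.
\bibitem{Newton} R.~G.~Newton, \emph{Scattering Theory of Waves and Particles}, 2nd ed. (Springer, 1982), Chap.~12.
\bibitem{DLMF} F.~W.~J.~Olver \emph{et al.} (eds.), \emph{NIST Handbook of Mathematical Functions} (Cambridge University Press, 2010), Chaps.~5, 15, 18 and 31.
\bibitem{MV} H.~L.~Montgomery and R.~C.~Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8}, 73 (1974).
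\bibitem{BIK} K.~A.~Bronnikov, R.~Ibadov and J.~Kunz, \emph{Instabilities of Simpson-Visser black bounces sourced by a phantom scalar and nonlinear electrodynamics}, arXiv:2611.08322.
\end{thebibliography}

\end{document}
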